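# Factor modeling for high-dimensional time series: optimal eigenvalue rates for every noise covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Yao (2012) determine the number of factors in a high-dimensional time series from the eigenvalues of a matrix built from lagged autocovariances, and give rates for estimating those eigenvalues. We find the optimal rates, for every noise covariance matrix $\Sigma$ and every dimension. They are attained by the eigenvalues of a nonsymmetric product of autocovariance matrices from two halves of the sample. For factors with variances of order $s$ and sample size $n$, the only growth condition is $\|\Sigma\|_F=o(s\sqrt n)$. Without it, no method estimates the number of factors consistently. Under $\psi$-mixing the rates need only second moments, and the noise components may be arbitrarily dependent. We also give consistent estimators for the number of factors, including one for factors of different strengths.

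## 1. Introduction

A factor model explains the serial dependence of a $p$-dimensional time series by a few latent series, and leaves a white noise. Since white noise does not contribute to lagged autocovariances, the number of factors $r$ is the rank of a matrix $M$ formed from them. Inference for $r$ thus rests on estimating the eigenvalues of $M$.

Lam and Yao [8], building on [9], use the sample version $\widehat M$ of $M$. For factors with variances of order $p^{1-\delta}$, their Theorem 1 gives rates for its eigenvalues when $p^{\delta}n^{-1/2}\to0$. Their Theorem 2 gives faster rates when $p^{\delta/2}n^{-1/2}\to0$ and $n=O(p)$, provided the noise has independent, symmetric, sub-Gaussian entries with a common variance.

The contributions of this paper are: (i) a single theorem, under the dependence condition of their Theorem 1, whose rates are at least as fast as those of both theorems; (ii) lower bounds showing, for each noise covariance matrix, that the growth condition and the rates for the first $r+1$ eigenvalues are optimal; and (iii) data-driven estimators for $r$. For a noise covariance with bounded norm, the growth condition becomes $p^{\delta-1/2}n^{-1/2}\to0$. This places no restriction on $p$ when $\delta\le1/2$. The nonzero eigenvalues are then estimated with relative error $n^{-1/2}$, as if $p$ were fixed. To reach this range we have to modify $\widehat M$; see Remark 2.

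Later work has sharpened [8] under structural conditions on the noise. Li, Wang and Yao [10] find the phase transition for one lag, independent noise entries and proportional $p$ and $n$. Bi et al. [1] prove central limit theorems for the spiked eigenvalues at one lag. Zhang et al. [16] and Qiao et al. [12] construct consistent ratio estimators. They allow weak serial correlation in the noise, which we do not. However, they need a bounded linear transform of independent components, together with $n=O(p)$ and $p^\delta=o(n)$. Ridge terms in eigenvalue ratios were used in [3, 13].

Our estimator adapts the cross-data-matrix method of Yata and Aoshima [14, 15] for principal components of independent data, where a growth condition of the same form appears. Their problem reduces to singular values, whereas ours is nonsymmetric. That asymmetry can remove eigenvalue bias was shown by Chen, Cheng and Fan [4]. We locate eigenvalues through second moments of a characteristic polynomial, following Bordenave, Chafaï and García-Zelada [2]; see also [6, 11]. The main new step is a bound for the minors of all orders of a sample autocovariance matrix under mixing. It uses Gordin's martingale decomposition [5] for iterated sums, whose limit theory is studied in [7].

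Section 2 introduces the model and the estimators. Section 3 gives the rates and the lower bounds. Section 4 treats factors of different strengths. The proofs are in the Appendix.

## 2. Models and estimation

### 2.1. Models

We observe $y_1,\dots,y_n$ from
$$y_t=Ax_t+\varepsilon_t, \tag{2.1}$$
where $A$ is $p\times r$, $A'A=I_r$ and $1\le r<p$. Put $\Sigma_y(k)=\operatorname{Cov}(y_{t+k},y_t)$, define $\Sigma_x(k)$ likewise, and let $\Sigma_{x\varepsilon}(k)=\operatorname{Cov}(x_{t+k},\varepsilon_t)$.

**(A1)** $(x_t,\varepsilon_t)$ is weakly stationary, $S=\Sigma_x(0)$ is nonsingular, and $\varepsilon_t$ is white noise with covariance matrix $\Sigma\neq0$. Furthermore, $\operatorname{Cov}(x_t,\varepsilon_{t+k})=0$ for $k\ge0$.

Then $\Omega=\Sigma_y(0)=ASA'+\Sigma$, and $\Sigma_y(k)=A\{\Sigma_x(k)A'+\Sigma_{x\varepsilon}(k)\}$ for $k\ge1$. For a fixed $k_0\geq1$, let $z_t=(y_{t-1}',\dots,y_{t-k_0}')'$ and
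$$W=\operatorname{Cov}(y_t,z_t),\qquad M=WW'=\sum_{k=1}^{k_0}\Sigma_y(k)\Sigma_y(k)' .$$
The eigenvalues of $M$ are $\lambda_1\ge\dots\ge\lambda_p$. Those of $\Sigma_y(k)\Sigma_y(k)'$ are $\lambda_{k,1}\ge\dots\ge\lambda_{k,p}$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\sigma_j(\cdot)$ for the spectral norm, the Frobenius norm and the $j$th largest singular value. The order $\preceq$ is that of nonnegative definite matrices.

### 2.2. Estimation for the eigenvalues and for $r$

Let $m=\lfloor n/(2k_0+2)\rfloor$ and $t_i=i(k_0+1)$. For $h=1,2$, let $\widehat W_h$ be the sample cross-covariance matrix of the pairs $(y_{t_i},z_{t_i})$ with $(h-1)m<i\le hm$. It is centered at the means of these pairs and has divisor $m$. Define
$$\widetilde M=\widehat W_1\widehat W_2' ,$$
and let $\tilde\lambda_1\ge\dots\ge\tilde\lambda_p$ be the **moduli of its eigenvalues**. Using only the block $y_{t-k}$ of $z_t$ gives the single-lag estimators $\tilde\lambda_{k,j}$.

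Let $\widehat\Omega_h$ be the sample covariance matrix of the $y_{t_i}$ in half $h$. Let $e_j(X)$ be the $j$th elementary symmetric function of the eigenvalues of $X$, and put $\hat g_j=e_j(\widehat\Omega_1\widehat\Omega_2)$. Thus $\hat g_1=\operatorname{tr}(\widehat\Omega_1\widehat\Omega_2)$. We estimate $r$ by
$$\tilde r=\mathop{\arg\min}_{1\le j<p}\ \frac{\tilde\lambda_{j+1}+\hat g_1/n}{\tilde\lambda_j+\hat g_1/n}. \tag{2.2}$$
This requires neither a tuning constant nor an upper bound for $r$.

## 3. Estimation properties

### 3.1. Rates for the estimated eigenvalues

Throughout, $n\to\infty$ with $r$ and $k_0$ fixed. Everything else, including $p$, may depend on $n$. The constants in the conditions do not. Let $s=s_n>0$.

**(A2)** $\|S\|=O(s)$. For $1\le k\le k_0$, $\sigma_r\{\Sigma_x(k)\}\asymp s$ and $\|\Sigma_{x\varepsilon}(k)\|=o(s)$.

**(A3)** One of the following holds.

- (a) $y_t$ is strictly stationary and $\psi$-mixing, with $\sum_{t\ge1}\psi(t)\le C$.
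- (b) The $\varepsilon_t$ are i.i.d. and independent of the factor process. With $\bar x_t=S^{-1/2}(x_t-Ex_t)$, each entry of $\bar x_t$ and of $\bar x_t\bar x_{t-k}'$, $0\le k\le k_0$, is a stationary series whose autocovariances have absolute sum at most $C$.

**(A4)** For some $c_0>0$, $E|u'(y_t-Ey_t)|\ge c_0(u'\Omega u)^{1/2}$ for all $u\in\mathbb R^p$.

With $s=p^{1-\delta}$, (A2) is conditions (C5) and (C6) of [8], with $\Sigma_x(k)$ nonsingular as in Remark 1 there. Their (C3) implies (A3a). Alternative (b) admits Gaussian ARMA factors, which need not be $\psi$-mixing. Condition (A4) is used only for the estimators of $r$. It holds if the linear combinations of $y_t$ have uniformly bounded kurtosis. Put
$$\eta_n=\frac{\|\Sigma\|_F}{s\sqrt n}.$$

**Theorem 1.** *Let (A1)–(A3) hold and $\eta_n\to0$. Then:*

*(i) $|\tilde\lambda_j-\lambda_j|=O_P\{s(s+\|\Sigma\|)n^{-1/2}\}$ and $\lambda_j\asymp s^2$ for $j=1,\dots,r$.*

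*(ii) $\max_{j>r}\tilde\lambda_j=O_P\{\|\Sigma\|_F(s+\|\Sigma\|_F)n^{-1}\}$.*

*(iii) For each $k\le k_0$, assertion (i) holds for $\tilde\lambda_{k,j}$ and $\lambda_{k,j}$, and $\max_{j>r}\tilde\lambda_{k,j}=O_P(\|\Sigma\|_F^2n^{-1})$.*

**Corollary 1.** *Under the conditions of Theorem 1, $\tilde\lambda_{j+1}/\tilde\lambda_j\asymp1$ for $j<r$ with probability tending to one, and*
$$\tilde\lambda_{r+1}/\tilde\lambda_r=O_P(\eta_n^2+\eta_nn^{-1/2}).$$
*If (A4) also holds, then $P(\tilde r=r)\to1$.*

**Remark 1.** (i) The three rates can be had from one estimator. Put
$$\lambda_j^\circ=\min\Big\{\tilde\lambda_j,\ \sum_{k=1}^{k_0}\tilde\lambda_{k,\lceil j/k_0\rceil}\Big\}.$$
Weyl's inequality gives $\lambda_j\le\sum_k\lambda_{k,\lceil j/k_0\rceil}$. Hence $\lambda_j^\circ$ satisfies (i) and (ii), and it is $O_P(\|\Sigma\|_F^2/n)$ for $j>k_0r$.

(ii) Let $s=p^{1-\delta}$, and let the noise components have bounded variances, as is implicit in [8]. Then $\|\Sigma\|\le\|\Sigma\|_F=O(p)$. The rates in Theorem 1 of [8] are the worst case of ours. When $\|\Sigma\|=O(1)$, the comparison is as follows.

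| | [8], Theorem 1 | [8], Theorem 2 | $\lambda_j^\circ$ |
|---|---|---|---|
| Must tend to 0 | $p^{\delta}n^{-1/2}$ | $p^{\delta/2}n^{-1/2}$ | $p^{\delta-1/2}n^{-1/2}$ |
| Error for $j\le r$ | $p^{2-\delta}n^{-1/2}$ | $p^{2-3\delta/2}n^{-1/2}$ | $p^{2-2\delta}n^{-1/2}$ |
| Error for $j>r$ | $p^2n^{-1}$ | $p^{2-\delta}n^{-1}$ | $(p^{3/2-\delta}+p)n^{-1}$ |
| Error for $j>(k_0+1)r$ | $p^2n^{-1}$ | $p^2n^{-2}$ | $pn^{-1}$ |

The last column needs none of the additional noise conditions of their Theorem 2, nor $n=O(p)$.

(iii) For $\|\Sigma\|=O(1)$ and $\delta=0$, Corollary 1 gives $\tilde\lambda_{r+1}/\tilde\lambda_r=O_P(p^{-1/2}n^{-1})$. This is the "blessing of dimensionality" described in [8], at a faster rate and for all $p$.

**Remark 2.** The eigenvalues $\hat\lambda_j$ of $\widehat M$ cannot satisfy Theorem 1. Let the $\varepsilon_t$ be i.i.d. $N(0,I_p)$ and $p/n\to\infty$. The lag-one sample autocovariance matrix is $n^{-1}YJY'$, where $Y=(y_1,\dots,y_n)$ and $J$ differs from the shift matrix by rank at most two. Thus $\sigma_{n-3}(J)\ge1$. Projecting out $A$ leaves a Gaussian matrix, so $\sigma_n(Y)^2\ge\{1+o_P(1)\}p$. Therefore
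$$\hat\lambda_j\ge\{1+o_P(1)\}\,p^2/n^2\qquad\text{for all } j\le n-3 .$$
Hence $\hat\lambda_j/\lambda_j\to\infty$ for $j\le r$ when $p^\delta/n\to\infty$. The bound also shows that the last assertion of Theorem 2 in [8], $\hat\lambda_{r+1}=O_P(p^{3/2-\delta}n^{-1/2})$, fails when $\delta=0$ and $p/n^3\to\infty$.

### 3.2. Lower bounds

By Theorem 1, $\tilde\lambda_{r+1}=O_P(\tau_n)$, where
$$\tau_n=\begin{cases}\|\Sigma\|_F^2/n,&k_0=1,\\ \|\Sigma\|_F(s+\|\Sigma\|_F)/n,&k_0\ge2.\end{cases}$$
The next theorem holds for every $p>r$, $s>0$ and $\Sigma\ne0$, even when $\Sigma$ is known.

**Theorem 2.** *Consider models with i.i.d. $N(0,\Sigma)$ noise, independent of the factors, that satisfy (A1), (A3a) and (A4). There is $c>0$, depending only on $r$ and $k_0$, for which the following hold.*

*(i) Let $\eta_n\le1$ and $j\le r$. For every estimator $\check\lambda$, some such model satisfies (A2) and*
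$$P\{|\check\lambda-\lambda_j|\ge cs(s+\|\Sigma\|)n^{-1/2}\}\ge1/4 .$$

*(ii) Let $\eta_n\le1$. There are a model satisfying (A2) and finitely many alternatives with the following property. Each alternative adds one factor of variance at most $\|\Sigma\|_F$ and has $\lambda_{r+1}\ge c\tau_n$. For every test, the size plus the largest type II error is at least $1/2$.*

*(iii) If $\eta_n\not\to0$, no estimator of the number of factors is consistent for all sequences of such models that satisfy (A2) with $r$ or $r+1$ factors.*

Thus an eigenvalue of size $c\tau_n$ cannot be told from zero. Conversely, $\widetilde M$ detects an eigenvalue of larger order. For $k_0=1$ this follows from Theorem 3 below, under its conditions. For several lags we have the following.

**Proposition 1.** *Let $k_0\ge2$ and $\eta_n\to0$. Let $y_t=Ax_t+ax_t^*+\varepsilon_t$ be an $(r+1)$-factor model satisfying (A1) and (A3), in which $x_t$ satisfies (A2) and $\operatorname{Var}(x_t^*)=O(\|\Sigma\|_F)$. If $\lambda_{r+1}/\tau_n\to\infty$, then $\tilde\lambda_{r+1}/\tau_n\to\infty$ in probability.*

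## 4. Factors of different strengths

For factors of unequal strengths, [8] proposes a two-step procedure. With $\widetilde M$, one eigenanalysis suffices, and the strong factors do not raise the zero-eigenvalues.

Take $k_0=1$, and rotate the factors so that $S=\operatorname{diag}(s_1,\dots,s_r)$ with $s_1\ge\dots\ge s_r$. Let $\Pi=S^{-1/2}\Sigma_x(1)S^{-1/2}$, and let $\Pi_j$ be its leading $j\times j$ submatrix. Let $(A,B)$ be an orthogonal matrix.

**(A5)** $\operatorname{Cov}(x_t,\varepsilon_u)=0$ for all $t,u$. For some positive constants $c_1$ and $C_1$, $|\det\Pi_j|\ge c_1$ for $j=r$ and for every $j<r$ with $s_j>C_1s_{j+1}$.

The first part is condition (C6)$'$ of [8]. The second says that the factors above each gap in strength have a nondegenerate autocorrelation matrix.

For a sequence $L_n\to\infty$, define
$$\hat\tau_i=\frac{\hat g_{i+1}}{n\tilde\lambda_1\cdots\tilde\lambda_i},\qquad
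\check r=\min\Big\{j\ge0:\ \tilde\lambda_{j+1}\le L_n\min_{0\le i\le j}\hat\tau_i\Big\},$$
with $\hat\tau_0=\hat g_1/n$ and $\tilde\lambda_{p+1}=0$. The denominator of $\hat\tau_i$ removes the contribution of the $i$ strongest factors.

**Theorem 3.** *Let (A1), (A3) and (A5) hold, and let $\eta_n=\|\Sigma\|_F/(s_r\sqrt n)\to0$. Then:*

*(i) For $j\le r$, $\lambda_j\asymp s_j^2$ and $\tilde\lambda_j/\lambda_j-1=O_P\{(1+\|\Sigma\|/s_j)n^{-1/2}\}$.*

*(ii) $\max_{j>r}\tilde\lambda_j=O_P(\|B'\Sigma B\|_F^2/n)$.*

*(iii) If also (A4) holds and $L_n(\eta_n^2+n^{-1})\to0$, then $P(\check r=r)\to1$.*

**Remark 3.** (i) There is no restriction on $s_1/s_r$. With $L_n=\log n$, the condition in (iii) misses the necessary condition of Theorem 2(iii) only by a logarithm, and any slower sequence may be used.

(ii) Our optimality statements concern orders of magnitude. The use of nonoverlapping blocks may lose a constant factor, and we do not treat growing $r$ or $k_0$.

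## Appendix

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm of arrays. The letters $C$ and $c$ denote positive constants that do not depend on $n$.

We repeatedly use that a nonnegative definite matrix with $l$ diagonal blocks is $\preceq l$ times its block-diagonal part. In particular, $\operatorname{Var}(z_t)\preceq\Omega_*:=k_0I_{k_0}\otimes\Omega$. Lemmas 2–4 apply verbatim to a single lag $k$, with $z_t=y_{t-k}$, $W=\Sigma_y(k)$ and $\Omega_*=\Omega$.

Under (A3a), the joint law of $(y_u)_{u\le0}$ and $(y_u)_{u\ge t}$ has a density between $1-\psi(t)$ and $1+\psi(t)$ with respect to the product of their laws.

### A.1. Second moments of minors

**Lemma 1.** *Let $\zeta_i$ be mean-zero random vectors adapted to $(\mathcal F_i)$, with $\mathcal F_0$ trivial. Suppose that, almost surely,*
$$E(\zeta_{i+1}\zeta_{i+1}'\mid\mathcal F_i)\preceq I,\qquad \sum_{k\ge1}|E(\zeta_{i+k}\mid\mathcal F_i)|\le1 .$$
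*Put $\mathbb S_m^l=\sum_{1\le i_1<\dots<i_l\le m}\zeta_{i_1}\otimes\dots\otimes\zeta_{i_l}$. Then every tensor $T$ of order $l$ satisfies*
$$E\langle T,\mathbb S^l_m\rangle^2\le9^lm^l|T|^2/l!.$$

*Proof.* Let $\gamma_l(m)$ be the supremum of $\{E\langle T,\mathbb S_m^l\rangle^2\}^{1/2}$ over $|T|=1$, with $\gamma_0=1$ and $\gamma_{-1}=0$. Summing over the remaining indices shows that the contraction of a higher-order tensor $T$ with $\mathbb S_m^l$ has $L^2$ norm at most $\gamma_l(m)|T|$.

Put $h_i=\sum_{i<k\le m}E(\zeta_k\mid\mathcal F_i)$. Then $|h_i|\le1$ and $h_0=h_m=0$. The vectors $\xi_i=\zeta_i+h_i-h_{i-1}$ are martingale differences with conditional covariance $\preceq4I$. Summation by parts gives
$$\mathbb S_m^l=\sum_{i=1}^m\mathbb S_{i-1}^{l-1}\otimes\xi_i+\sum_{i=1}^{m-1}\mathbb S_{i-1}^{l-2}\otimes\zeta_i\otimes h_i ,$$
where the second sum is absent for $l=1$.

The terms of the first sum are orthogonal. In the second, use $|h_i|\le1$ and then condition on $\mathcal F_{i-1}$. This gives
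$$\gamma_l(m)\le2\Big\{\sum_{0\le i<m}\gamma_{l-1}(i)^2\Big\}^{1/2}+\sum_{0\le i<m}\gamma_{l-2}(i).$$
Now use induction on $l$ and $\sum_{0\le i<m}i^\alpha\le m^{\alpha+1}/(\alpha+1)$. The right side is at most $(2\cdot3^{l-1}+2\cdot3^{l-2})(m^l/l!)^{1/2}\le3^l(m^l/l!)^{1/2}$. ∎

For a $p\times q$ matrix $X$, let $X^{[j]}\in\wedge^j\mathbb R^p\otimes\wedge^j\mathbb R^q$ be the array of its $j\times j$ minors. The direct sum of these spaces is a commutative algebra under
$$(u\otimes v)*(\bar u\otimes\bar v)=(u\wedge\bar u)\otimes(v\wedge\bar v).$$
Expanding a determinant gives $X^{*j}=j!X^{[j]}$. Hence $\exp X=\sum_jX^{[j]}$ in this algebra, and $\exp X=1+X$ when $X$ has rank one. We need two further facts.

- **(F1)** For $F$ of degree $j$, $\langle F,X_1*\dots*X_j\rangle=\langle T_F,X_1\otimes\dots\otimes X_j\rangle$ with $|T_F|=j!|F|$. Indeed, each entry of $F$ occurs $(j!)^2$ times in $T_F$, up to sign.
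- **(F2)** Multiplication by $X^{[a]}$ has operator norm at most $\binom{\operatorname{rank}X}{a}\|X\|^a$. This follows from the singular value decomposition, since taking a wedge product with a unit vector is a contraction.

Call a random matrix $G$ **$K$-dominated** if
$$E\langle F,G^{[j]}\rangle^2\le K^{2j}j!\,|F|^2\qquad\text{for all }j\ge1\text{ and all }F\text{ of degree }j .$$

**Lemma 2.** *Assume (A1). Let $P$ and $Q$ be deterministic, with $P\Omega P'\preceq I$ and $Q\Omega_*Q'\preceq I$. Put $G_h=\sqrt m\,P(\widehat W_h-W)Q'$.*

*Under (A3a), $G_1$ and $G_2$ are $K$-dominated for a constant $K$, and their joint law is at most $1+\psi(1)$ times the product of their laws.*

*Under (A3b), conditionally on the factor process, they are independent and $K$-dominated with $K=O_P(1)$.*

*Proof.* The statements on the joint law hold because the two halves use consecutive disjoint time intervals. It suffices to treat $h=1$.

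Let $\mathsf y_i$ and $\mathsf z_i$ be the vectors $P(y_{t_i}-Ey_{t_i})$ and $Q(z_{t_i}-Ez_{t_i})$, each with an extra coordinate, indexed by $0$ and equal to $1$. Their second-moment matrices are $\preceq I$. So $R=E\mathsf y_i\mathsf z_i'$ has norm at most $1$ and rank at most $r+1$. Put
$$H=m^{-1/2}\sum_{i=1}^m(\mathsf y_i\mathsf z_i'-R)=\begin{pmatrix}0&v'\\u&H_0\end{pmatrix}.$$
Then $G_1=H_0-m^{-1/2}uv'$, and its minors satisfy
$$\det G_1[I,J]=\det H[I,J]+m^{-1/2}\det H[\{0\}\cup I,\{0\}\cup J].$$
It is therefore enough to prove that $H$ is dominated.

*Case (a).* Let $\zeta_i=\mathsf y_i\mathsf z_i'-R$ and $\mathcal F_i=\sigma(y_1,\dots,y_{t_i})$. For a matrix $F$, two applications of the density bound give
$$E(\langle F,\zeta_{i+1}\rangle^2\mid\mathcal F_i)\le\{1+\psi(1)\}E(\mathsf y_1'F\mathsf z_1)^2\le\{1+\psi(1)\}^2|F|^2 .$$
Likewise,
$$|E(\langle F,\zeta_{i+k}\rangle\mid\mathcal F_i)|\le\psi(k)E|\langle F,\zeta_1\rangle|\le C\psi(k)|F|.$$
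Thus Lemma 1 applies to $\zeta_i/C$. By (F1), the sums $\Gamma_l=m^{-l/2}\sum_{i_1<\dots<i_l}\zeta_{i_1}*\dots*\zeta_{i_l}$ satisfy
$$E\langle F,\Gamma_l\rangle^2\le C^{2l}l!\,|F|^2 .$$

Since $\mathsf y_i\mathsf z_i'$ has rank one,
$$\exp H=\exp(-\sqrt mR)*\prod_{i=1}^m\{1+m^{-1/2}(R+\zeta_i)\}=\sum_{l=0}^m\varphi_l(R)*\Gamma_l ,$$
where $\varphi_l(x)=e^{-\sqrt mx}(1+x/\sqrt m)^{m-l}$.

For complex $x$, $|(1+x)e^{-x}|\le e^{|x|^2/2}$. So for $m\ge4$ we have $|\varphi_l|\le2^{l+1}$ on the unit circle, and the same bound holds for the Taylor coefficients of $\varphi_l$. Also $R^{*a}=0$ for $a>r+1$. Taking the part of degree $j$ and using (F2), we obtain
$$\{E\langle F,H^{[j]}\rangle^2\}^{1/2}\le(r+2)!\,2^{j+1}C^j\sqrt{j!}\,|F| .$$

*Case (b).* Write $\mathsf y_i=u_i+\mathsf e_i$ and $\mathsf z_i=v_i+\mathsf f_i$, where $\mathsf e_i$ and $\mathsf f_i$ are the noise parts. These $2m$ vectors are independent and centered, with covariances $\preceq I$.

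The vectors $u_i$ and $v_i$ are images, under fixed contractions, of $(1,\bar x_{t_i}')'$ and $(1,\bar x_{t_i-1}',\dots,\bar x_{t_i-k_0}')'$. By (A3b), $H_x=m^{-1/2}\sum_i(u_iv_i'-R)$ has norm $O_P(1)$. Its rank is at most $r+1$. Condition on the factor process. By (F2), it suffices to dominate $H-H_x$.

We have $\exp(H-H_x)=\prod_i(1+\chi_i)$, where
$$\chi_i=m^{-1/2}(u_i\mathsf f_i'+\mathsf e_iv_i'+\mathsf e_i\mathsf f_i')-m^{-1}(u_iv_i')*(\mathsf e_i\mathsf f_i').$$
The $\chi_i$ are independent and centered, so the products $\prod_{i\in I}\chi_i$ are orthogonal for different sets $I$.

For $|I|=l$, the part of degree $j$ of this product has at most $4^l$ terms. Each contains $j-l$ factors of the last type. It vanishes unless $0\le j-l\le r+1$, because the $u_i$ lie in a space of dimension $r+1$. By (F1), its inner product with $F$ has second moment at most $(j!)^2|F|^2\prod_{i\in I}\pi_i$, where
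$$\pi_i=(1+|u_i|^2+|v_i|^2)/m+|u_i|^2|v_i|^2/m^2 .$$
The sum $\Theta=\sum_i\pi_i$ is at least $1$ and is $O_P(1)$. Summing over $I$ gives
$$E\langle F,(H-H_x)^{[j]}\rangle^2\le(j!)^2|F|^2\sum_{l=\max(0,j-r-1)}^j\frac{(16\Theta)^l}{l!}\le(r+2)j^{r+1}(16\Theta)^jj!\,|F|^2 .\qquad∎$$

By Lemma 2, when proving that a function of $(G_1,G_2)$ is $O_P(1)$, we may treat $G_1$ and $G_2$ as independent and $K$-dominated.

### A.2. Location of the eigenvalues

In this subsection (A1) and (A3) hold, and $W$ has rank $r$. Write $W=UDV'$ with $D=\operatorname{diag}(d_1,\dots,d_r)$ and $d_j=\lambda_j^{1/2}$. Let $U_\perp$ and $V_\perp$ be orthonormal complements of $U$ and $V$. Take positive numbers
$$b_1\ge\|U_\perp'\Omega U_\perp\|_F,\qquad b_2\ge\|V_\perp'\Omega_*V_\perp\|_F,$$
and put
$$\theta=(b_1b_2/m)^{1/2},\qquad \mathcal D=\begin{pmatrix}0&D\\D&0\end{pmatrix}.$$

**Lemma 3.** *Let $\Phi_1\succeq U'\Omega U$ and $\Phi_2\succeq V'\Omega_*V$ be deterministic and positive definite. Put $\Lambda=\operatorname{diag}(\Phi_1/b_1,\Phi_2/b_2)^{1/2}$. There are a random variable $\Xi=O_P(1)$, $\Xi\geq1$, and a $2r\times2r$ matrix function $\Delta(w)$, analytic on $\mathcal R=\{w\in\mathbb C:|w|\ge\Xi\theta\}$, such that*
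$$\|\Lambda^{-1}\Delta(w)\Lambda^{-1}\|\le\Xi\theta\qquad\text{on }\mathcal R .$$
*Moreover, $\det(w^2I-\widetilde M)$ and $\det\{wI-\mathcal D-\Delta(w)\}$ have the same zeros in $\mathcal R$, with multiplicities.*

*Proof.* Choose the complements so that $U_\perp'\Omega U_\perp=\operatorname{diag}(\alpha_i)$ and $V_\perp'\Omega_*V_\perp=\operatorname{diag}(\beta_i)$. Put
$$E_h=(U\Phi_1^{-1/2},U_\perp)'(\widehat W_h-W)(V\Phi_2^{-1/2},V_\perp)=\begin{pmatrix}X_h&Y_h\\Z_h&N_h\end{pmatrix}.$$
By Lemma 2 and the block-diagonal bound,
$$E_h=m^{-1/2}\operatorname{diag}(I_r,\alpha)^{1/2}\,G_h\,\operatorname{diag}(I_r,\beta)^{1/2}, \tag{A.1}$$
where we may treat $G_1,G_2$ as independent and $K$-dominated. Rows with $\alpha_i=0$ and columns with $\beta_i=0$ vanish almost surely.

Up to a power of $w$, $\det(w^2I-\widetilde M)$ is the characteristic polynomial of $\left(\begin{smallmatrix}0&\widehat W_1\\ \widehat W_2'&0\end{smallmatrix}\right)$. Take the Schur complement of the block belonging to $(U_\perp,V_\perp)$. With $z=-w^{-2}$ and $f(z)=\det(I+zN_1N_2')$, the polynomial becomes a power of $w$ times
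$$f(z)\det\{wI-\mathcal D-\Delta(w)\}.$$
Here $\Delta_{hh'}=\Phi_h^{1/2}\bar\Delta_{hh'}\Phi_{h'}^{1/2}$, with
$$\bar\Delta_{12}=X_1+Y_1N_2'(w^2I-N_1N_2')^{-1}Z_1,\qquad \bar\Delta_{11}=wY_1(w^2I-N_2'N_1)^{-1}Y_2'.$$
The other two blocks follow by transposing both $E_h$ and exchanging them.

Let $I$ and $J$ range over sets of row and column indices of $N_h$, and let $a,a'\le r$. Then
$$\begin{aligned}
f&=\sum_jz^j\sum_{|I|=|J|=j}\det E_1[I,J]\,\det E_2[I,J],\\
f\,(\bar\Delta_{12})_{aa'}&=\sum_jz^j\sum_{|I|=|J|=j}\det E_1[aI,a'J]\,\det E_2[I,J],\\
wf\,(\bar\Delta_{11})_{aa'}&=\sum_jz^j\sum_{|I|=j,\ |J|=j+1}\det E_1[aI,J]\,\det E_2[a'I,J],
\end{aligned}$$
where $aI=\{a\}\cup I$.

The first identity is the Cauchy–Binet formula. For the others, let $\mathbf y_h'$ be row $a$ of $Y_1$ for $h=1$, and row $a'$ of $Y_2$ for $h=2$. Let $\mathbf z$ be column $a'$ of $Z_1$. Expanding the bordered minors shows that the second right side equals
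$$(X_1)_{aa'}f-\big[\det\{I+z(N_1+\mathbf z\mathbf y_1')N_2'\}-f\big].$$
By Cauchy–Binet, the third right side is the coefficient of $t$ in $\det(I+zN_2'N_1+t\mathbf y_2\mathbf y_1')$. Both identities now follow from the formula for the determinant of a rank-one update.

By (A.1), each inner sum is a weighted sum of products of a minor of $G_1$ and a minor of $G_2$. No minor is repeated. If their orders are $j_1$ and $j_2$, conditioning on $G_2$ bounds the second moment by
$$K^{2j_1+2j_2}j_1!\,j_2!\sum(\text{weights})^2 .$$
Also $\sum_{|I|=j}\prod_{i\in I}\alpha_i^2\le b_1^{2j}/j!$, and similarly for $\beta$. The factorials cancel. Hence the coefficients of $z^j$ in the three series have $L^2$ norms at most
$$(K\theta)^{2j},\qquad K\sqrt{j+1}\,m^{-1/2}(K\theta)^{2j},\qquad K^2\sqrt{j+1}\,b_2m^{-1}(K\theta)^{2j}.$$

Let $L\ge2$. By Markov's inequality and a union bound, the following holds with probability at least $1-C/L$. The coefficients of $f$ exceed these bounds by a factor of at most $L^j$, and the others by a factor of at most $L^{j+1}$. On this event, for $|w|^2\ge8LK^2\theta^2$, we have $|f-1|\le1/7$ and
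$$\|\bar\Delta_{12}\|,\ \|\bar\Delta_{21}\|\le\frac{CKL}{\sqrt m},\qquad
\|\bar\Delta_{11}\|\le\frac{CK^2Lb_2}{m|w|},\qquad
\|\bar\Delta_{22}\|\le\frac{CK^2Lb_1}{m|w|}.$$
The blocks of $\Lambda^{-1}\Delta\Lambda^{-1}$ are $(b_hb_{h'})^{1/2}\bar\Delta_{hh'}$, so the lemma follows. ∎

**Lemma 4.** *(i) Put*
$$\kappa=\sigma_r\{(I+U'\Omega U/b_1)^{-1/2}D(I+V'\Omega_*V/b_2)^{-1/2}\}.$$
*If $\kappa/\theta\to\infty$, then $\tilde\lambda_{r+1}=O_P(\theta^2)$ and $P(\tilde\lambda_r\ge\kappa^2/4)\to1$.*

*(ii) Suppose that $U'\Omega U$ and $V'\Omega_*V$ are $\preceq C(D+\omega I)$ for some $\omega\geq0$, and that $\omega+b_1+b_2=o(d_r\sqrt m)$. Then $\kappa/\theta\to\infty$, and*
$$|\tilde\lambda_j^{1/2}-d_j|=O_P\{(d_j+\omega)m^{-1/2}\},\qquad j\le r .$$

*Proof.* Put $p_t(w)=\det\{wI-\mathcal D-t\Delta(w)\}$ for $t\in[0,1]$. The zeros of $p_0$ are $\pm d_j$.

(i) Take $\Phi_1=U'\Omega U+b_1I$ and $\Phi_2=V'\Omega_*V+b_2I$. Then $\Lambda\succeq I$, $d_r\ge\kappa$, and $\Lambda^{-1}\mathcal D\Lambda^{-1}$ has smallest singular value $\kappa$. Hence $p_t(w)\ne0$ when $\Xi\theta\le|w|<\kappa-\Xi\theta$. The same holds for large $|w|$, since $\Delta$ is bounded.

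The event $\kappa>2\Xi\theta$ has probability tending to one. On it, the argument principle shows that $p_1$ has exactly $2r$ zeros in $\mathcal R$, all of modulus at least $\kappa/2$. Lemma 3 now gives (i).

(ii) First,
$$\kappa/\theta\ge\sqrt m\min_j\frac{d_j}{C(d_j+\omega)+b_1+b_2}\to\infty.$$
Now replace both $b_h$ by their maximum, and take $\Phi_1=\Phi_2=C(D+\omega I)$. Then $\Lambda$ commutes with $\mathcal D$. So the zeros of $p_t$ in $\mathcal R$ lie in the discs with centers $\pm d_j$ and radii
$$\rho_j=C\Xi(d_j+\omega)m^{-1/2}.$$
We have $\max_j\rho_j/d_j=o_P(1)$ and $\Xi\theta/d_r=o_P(1)$. Thus, with probability tending to one, the discs lie inside $\mathcal R$ and avoid the imaginary axis, and the radii in one connected component differ by a factor of at most two.

By the argument principle, each component contains as many zeros of $p_1$ as centers. So the zeros in the right half-plane can be labeled with $|w_j-d_j|\le4r\rho_j$. Both $d_j-4r\rho_j$ and $d_j+4r\rho_j$ are increasing functions of $d_j$. The same bounds therefore hold for the ordered moduli, which are the $\tilde\lambda_j^{1/2}$. ∎

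### A.3. The noise level

For a matrix $X$ with nonnegative eigenvalues, let $T_i(X)$ be the sum of its eigenvalues other than the $i$ largest. Then
$$e_j(X)\le\prod_{i=0}^{j-1}T_i(X)\le j!\,e_j(X). \tag{A.2}$$
The left inequality follows by listing the $j$ indices of each term in increasing order. The right follows by choosing $j$ distinct indices one at a time.

We also use that a $*$-product of $j$ nonnegative definite matrices is nonnegative definite as an operator on $\wedge^j\mathbb R^p$. This is clear for matrices of rank one, and follows in general by linearity.

**Lemma 5.** *Let (A1), (A3) and (A4) hold, and put $g_j=e_j(\Omega^2)$. For fixed $j$, $\hat g_j=O_P(g_j)$, and $P(\hat g_j\ge cg_j)\to1$ for some $c>0$.*

*Proof.* Cut $j$ consecutive groups of size $\lfloor m/j\rfloor$ from each half, and let $\widehat\Omega_{h,a}$ be their sample covariance matrices.

Under (A3a), we may treat the halves, or the groups, as independent, at the cost of a constant factor in probabilities. Under (A3b), we condition on the factor process. We restrict to the event, of probability tending to one, that the sample covariance matrix of the factors lies between $S/2$ and $2S$ in every half and every group. In both cases $E\widehat\Omega_h\preceq2\Omega$.

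*Upper bound.* For $Y\succeq0$, the map $X\mapsto T_i(XY)$ is concave and monotone on nonnegative definite matrices. Two applications of Jensen's inequality give $ET_i(\widehat\Omega_1\widehat\Omega_2)\le4T_i(\Omega^2)$. By (A.2), $\hat g_j=O_P(g_j)$.

*Lower bound.* We first show that, uniformly in deterministic $T\succeq0$,
$$P\{\operatorname{tr}(T\widehat\Omega_{h,a})<c\operatorname{tr}(T\Omega)\}\to0. \tag{A.3}$$
Normalize so that $\operatorname{tr}(T\Omega)=1$, and put $\bar y_t=T^{1/2}(y_t-Ey_t)$. Applying (A4) to each coordinate gives $E|\bar y_t|\ge c_0$. Writing "av" for the average over the group,
$$\operatorname{tr}(T\widehat\Omega_{h,a})\ge(\operatorname{av}|\bar y_t|)^2-|\operatorname{av}\bar y_t|^2 .$$
Under (A3a), both averages have variance $O(1/m)$, which proves (A.3).

Under (A3b), split $\bar y_t=\bar y_t^x+\bar y_t^\varepsilon$ into its factor and noise parts. The same argument shows that the noise contributes at least $(E|\bar y_t^\varepsilon|)^2-o_P(1)$. The factors contribute at least $E|\bar y_t^x|^2/2$. The cross term is centered and has conditional variance $O(1/m)$. Since $E|\bar y_t^x|+E|\bar y_t^\varepsilon|\ge c_0$, (A.3) follows again.

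For large $m$, $\widehat\Omega_h\succeq(2j)^{-1}\sum_a\widehat\Omega_{h,a}$. Hence
$$\hat g_j=\langle\widehat\Omega_1^{[j]},\widehat\Omega_2^{[j]}\rangle\ge c\,\langle\widehat\Omega_{1,1}*\dots*\widehat\Omega_{1,j},\ \widehat\Omega_{2,1}*\dots*\widehat\Omega_{2,j}\rangle .$$
As a function of any one argument $X$, the right side is $\operatorname{tr}(TX)$, with $T\succeq0$ determined by the other arguments. Use (A.3) to replace the $2j$ arguments by $\Omega$ one at a time. The result is a constant times $\langle\Omega^{*j},\Omega^{*j}\rangle=(j!)^2g_j$. ∎

### A.4. Proofs of the main results

**Proof of Theorem 1.** By (A2), $\|\Sigma_y(k)\|=O(s)$ and
$$\sigma_r\{\Sigma_y(k)\}\ge\sigma_r\{\Sigma_x(k)\}-\|\Sigma_{x\varepsilon}(k)\|\ge cs .$$
So $d_j\asymp s$ for $j\le r$, and $U$ spans the column space of $A$. Also $\|\Omega_*\|\le C(s+\|\Sigma\|)$. Apply Lemma 4 with
$$\omega=\|\Sigma\|,\qquad b_1=\|\Sigma\|_F,\qquad b_2=\|\Omega_*\|_F\le C(s+\|\Sigma\|_F).$$
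Its conditions hold because $\eta_n\to0$. This proves (i), (ii) and the first part of (iii).

For a single lag $k$ we can reduce $b_2$. A unit vector $v$ with $\Sigma_y(k)v=0$ satisfies $\Sigma_x(k)A'v=-\Sigma_{x\varepsilon}(k)v$. By the Cauchy–Schwarz inequality, the right side has norm at most $C(s\|\Sigma\|)^{1/2}$. Thus $|A'v|^2\le C\|\Sigma\|/s$.

The matrix $V_\perp'ASA'V_\perp$ therefore has norm at most $C\|\Sigma\|$, and its rank is at most $r$. We may take $b_2=C\|\Sigma\|_F$, which proves (iii). ∎

**Proof of Corollary 1.** The statements on the ratios follow from Theorem 1. By Lemma 5, $\hat g_1/n$ has exact order $(s+\|\Sigma\|_F)^2/n=o(s^2)$ in probability. Hence $\tilde\lambda_{r+1}=O_P(\hat g_1/n)$.

The ratio in (2.2) tends to zero at $j=r$. It is bounded away from zero in probability for $j<r$. For every $j>r$ it is at least $(1+n\tilde\lambda_{r+1}/\hat g_1)^{-1}$, which is also bounded away from zero in probability. ∎

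**Proof of Theorem 2.** Rotate so that $\Sigma=\operatorname{diag}(\nu_1,\dots,\nu_p)$ with $\nu_1\ge\dots\ge\nu_p$. A *sign chain* is a stationary $\pm1$ Markov chain with $E(u_{t+1}\mid u_t)=\varrho u_t$. We take $\varrho=1/2$ unless stated otherwise.

All factors below are linear combinations of a bounded number of independent sign chains and their lags up to two. They are functions of a finite, geometrically mixing Markov chain, so (A3a) holds. Linear combinations of $y_t$ have bounded kurtosis, so (A4) holds. The constants depend only on $r$ and $k_0$.

Let $\mathcal I$ be a set of coordinates with $F^2=\sum_{i\in\mathcal I}\nu_i^2>0$. Let $a$ be the unit vector with entries $\pm\nu_i/F$ on $\mathcal I$, with independent uniform signs, and zero elsewhere. We compare a base model with the mixture obtained by adding $\mu av_t$ to $y_t$.

Revealing the chains of the base model can only increase the total variation distance. Given these chains, the chi-squared divergence satisfies
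$$1+\chi^2=E\prod_{i\in\mathcal I}\cosh(\mu^2\nu_i\,v'\bar v/F^2)\le E\exp\{\mu^4(v'\bar v)^2/(2F^2)\},$$
where $v$ and $\bar v$ are conditionally independent copies of $(v_1,\dots,v_n)'$. We use two choices of $v$.

- (α) $v_t$ is a new independent sign chain. Then $w_t=v_t\bar v_t$ is a sign chain with $\varrho=1/4$. Azuma's inequality for the martingale differences $w_t-w_{t-1}/4$ gives $E\exp\{c(v'\bar v)^2/n\}\le2$. So $\chi^2\le1$ if $\mu^2\le c_2Fn^{-1/2}$, for a small constant $c_2\le1/2$.
- (β) $v_t=u_{1,t-2}$, where $u_{1t}$ is a chain of the base model. Then $v'\bar v=n$, and $\chi^2\le1$ if $\mu^2=F/n$.

In both cases the total variation distance is at most $1/2$.

(i) Take $x_{it}=\{(r+1-i)s\}^{1/2}u_{it}$, and let column $j$ of $A$ be the first coordinate vector. Use (α) with $\mathcal I=\{1\}$ and $\mu^2=c_2\|\Sigma\|n^{-1/2}\le s/2$. The sign of $a$ does not affect the law of the data, so the alternative is a single model. It satisfies (A2), preserves the order of the eigenvalues, and changes $\lambda_j$ by at least $cs\|\Sigma\|n^{-1/2}$.

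As a second alternative, change $\varrho$ in the $j$th chain by a small multiple of $n^{-1/2}$. A chain is determined by its first value and $n-1$ i.i.d. sign changes, so the distance is again at most $1/2$. Now $\lambda_j$ changes by at least $cs^2n^{-1/2}$. Le Cam's two-point inequality, applied to the larger change, gives (i).

(ii) Take $x_{it}=s^{1/2}u_{it}$, let $A$ consist of the last $r$ coordinate vectors, and let $\mathcal I=\{1,\dots,p-r\}$. Then $a$ is orthogonal to $A$, and $F^2\ge\|\Sigma\|_F^2/(r+1)$. Choice (α), with $\mu^2=c_2Fn^{-1/2}\le s$, gives $\lambda_{r+1}\ge c\|\Sigma\|_F^2/n$.

For $k_0\ge2$ we may also use (β). In the basis $(A,a)$, the matrix $W$ has an $(r+1)\times(r+1)$ submatrix with diagonal blocks $(s/2)I_{r-1}$ and
$$\sqrt s\begin{pmatrix}\sqrt s&0\\0&\mu\end{pmatrix}\begin{pmatrix}1/2&1/4\\1/2&1\end{pmatrix}.$$
The two columns displayed correspond to the first factor at lags one and two. Hence $\lambda_{r+1}\ge cs\mu^2\ge cs\|\Sigma\|_F/n$. The better of the two choices gives (ii).

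(iii) Along a subsequence, $\eta_n\ge\eta_0>0$. In the setting of (ii), use (α) with $\mu^2=c_3s$, where $c_3=c_2\eta_0(r+1)^{-1/2}$. The alternatives satisfy (A2) with $r+1$ factors. For each $n$ in the subsequence, any estimator errs with probability at least $1/4$ under the base model or under one of the alternatives. ∎

**Proof of Proposition 1.** Apply Lemma 4(i) with $r+1$ in place of $r$, with $b_1=b=\|\Sigma\|_F$ and $b_2=\|\Omega_*\|_F$. Then $\theta^2=O(\tau_n)$ and $\Omega\preceq C(sAA'+bI)$. Therefore
$$\kappa^2\ge c\min_u\frac{|W'u|^2}{1+s|A'u|^2/b},$$
where $u$ ranges over unit vectors in the column space of $W$.

Fix a large constant $C_2\ge1$. If $s|A'u|^2\le C_2b$, the ratio is at least $c\lambda_{r+1}$. Otherwise $b<s$, and the Cauchy–Schwarz inequality gives
$$|W'u|\ge|u'\Sigma_y(1)A|\ge cs|A'u|-C\sqrt{sb}\ge cs|A'u|/2 .$$
In this case the ratio is at least $csb$. Since $sb/\tau_n=ns/(s+b)\to\infty$, we have $\kappa^2/\tau_n\to\infty$. ∎

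**Proof of Theorem 3.** Cut $\{1,\dots,r\}$ into groups at the indices $j$ with $s_j>C_1s_{j+1}$. Since $\|\Pi\|\le1$, (A5) gives a factorization $\Pi=\Pi_L\Pi_U$ into block lower and upper triangular matrices that are bounded and have bounded inverses. Hence
$$\Sigma_x(1)=XSY,\qquad X=S^{1/2}\Pi_LS^{-1/2},\quad Y=S^{-1/2}\Pi_US^{1/2}.$$
By the triangular structure, $X$, $Y$ and their inverses are also bounded. Since $W=A\Sigma_x(1)A'$, it follows that $d_j\asymp s_j$.

Let $u$ be a unit left singular vector of $\Sigma_x(1)$ for $d_j$. Then $|SX'u|\le Cd_j$, and
$$u'Su\le C|\Pi_L'S^{1/2}u|^2=C|S^{1/2}X'u|^2\le C|X'u|\,|SX'u|\le Cd_j .$$
The same holds for the right singular vectors. By the block-diagonal bound, $U'\Omega U$ and $V'\Omega V$ are $\preceq C(D+\|\Sigma\|I)$.

Lemma 4 with $b_1=b_2=\|\Sigma\|_F$ gives (i). With $b_1=b_2=\|B'\Sigma B\|_F$ it gives (ii). If this last norm is zero, $\widetilde M$ has rank at most $r$ and (ii) is trivial.

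For (iii), we first show that the rule has stopped by $j=r$. For $i\le r$,
$$\Omega^{[i+1]}\succeq(ASA')^{[i]}*\Sigma .$$
Compress the right side to the vectors $a_1\wedge\dots\wedge a_i\wedge u$, where $a_l$ is column $l$ of $A$ and $u$ lies in the column space of $B$. The result is $s_1\cdots s_iB'\Sigma B$. Thus
$$g_{i+1}=\|\Omega^{[i+1]}\|_F^2\ge s_1^2\cdots s_i^2\|B'\Sigma B\|_F^2 .$$
By (i) and Lemma 5, $\min_{i\le r}\hat\tau_i\ge c\|B'\Sigma B\|_F^2/n$ with probability tending to one. By (ii) and $L_n\to\infty$, $P(\check r\le r)\to1$.

Now let $j<r$. Let $i$ be the largest index in $\{0,\dots,j\}$ with $s_i\ge\|\Sigma\|_F$, where $s_0=\infty$. Removing the $l$ strongest factors from $\Omega$ shows that $T_l(\Omega^2)\le C(s_{l+1}+\|\Sigma\|_F)^2$. By (A.2),
$$g_{i+1}\le Cs_1^2\cdots s_i^2(s_{j+1}+\|\Sigma\|_F)^2 .$$
Hence $L_n\hat\tau_i/\tilde\lambda_{j+1}=O_P\{L_n(n^{-1}+\eta_n^2)\}=o_P(1)$. With probability tending to one, the rule does not stop at $j$. ∎
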